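\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Esp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Free}{\mathbb{P}_0}
\newcommand{\e}{\varepsilon}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\step}[1]{\medskip{\em #1---}}

\title{The decoding threshold of hyperbolic surface codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study surface codes built on finite quotients of a periodic hyperbolic tiling, under independent bit flips and optimal decoding. We prove that there is a sharp threshold which depends only on the infinite tiling: it is the point where a two-point function ceases to be summable. Above it every decoder fails with probability exponentially close to~$1$, and suitable quotients are decodable everywhere below it. The proof relates decoding to the appearance of homology in a dependent percolation process.
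\end{abstract}

\section{Introduction}

Let $G_t=(V_t,E_t,F_t)$ be a tiling of a closed surface. Flip its edges independently with probability $p<1/2$, and call $\e$ the set of flipped edges. A \emph{decoder} is shown the \emph{syndrome} $\partial\e$, which is the set of vertices of odd degree in $\e$. It must find the class $[\e]$ of $\e$ modulo sums of faces. This is the correction of one type of Pauli error by the surface code of $G_t$ \cite{DKLP}; the other type gives the same problem on the dual tiling. We denote by $\err_t(p)$ the failure probability of the best decoder, and we measure the information that is lost by the \emph{logical entropy}
$$L_t(p)=H([\e]\mid\partial\e).$$

We are concerned with quotients $G_t$ of a tiling $G$ of the hyperbolic plane that look like $G$ on larger and larger balls. They give quantum codes of constant rate. When qubits are erased rather than flipped, these codes are governed by bond percolation on $G$. Delfosse and Z\'emor \cite{DZ} proved that the homology of the erased subgraph is sublinear below the critical probability $p_c(G)$ and conjectured the converse, which was established by Woolls and Pryadko \cite{WP}.

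Much less is known for Pauli errors, where the problem is a random-bond Ising model on the Nishimori line. Counting paths gives a low-noise region in which information is preserved \cite{DKLP,JDKP}. The threshold itself has been studied by simulation \cite{BT,PB,TBP}. To our knowledge it was not known to be determined by $G$, nor to be attained by any family of codes. The closest exact result concerns classical cycle codes of $\Delta$-regular graphs, where $G$ is replaced by a tree. Their best threshold solves $2(\Delta-1)\sqrt{p(1-p)}=1$: the upper bound is due to Decreusefond and Z\'emor \cite{DeZ}, and Tillich and Z\'emor \cite{TZ} attained it with Ramanujan graphs.

We determine the threshold for every periodic hyperbolic tiling. For a finite set $S$ of edges of $G$, let $P_S$ be the law of $\partial(\e\cap S)$. Fix a vertex $o$ and set
\begin{equation}\label{eq:pd}
B(x,y)=\sup_S\sum_s\sqrt{P_S(s)P_S(s+x+y)},\qquad
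p_d=\sup\Big\{p<\tfrac12\ :\ \sum_xB(o,x)<\infty\Big\}.
\end{equation}
Our main result is that $p_d$ plays for errors the part that $p_c$ plays for erasures. For every family of quotients, $L_t(p)$ is sublinear in $|E_t|$ if $p\le p_d$. If $p>p_d$ it is linear, and every decoder has an exponentially small chance of success. For a suitable family, $\err_t(p)\to0$ at every $p<p_d$. For the self-dual tiling $G(5)$ by pentagons we get
$$0.0158<p_d<0.0208,$$
whereas comparison with erasures and the bound of \cite{DZ} only give $p_d\le p_c/2<0.15$.

The obstacle is that errors, unlike erasures, do not come with a random subgraph whose clusters carry the lost information. We obtain such a subgraph from two errors with the same syndrome. It is neither a product process nor known to be monotone in $p$, but its connection probabilities are controlled by $B$, which is monotone.

\paragraph{{\bf Outline and results:}}
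Section~\ref{sec:quot} is background. In Section~\ref{sec:perc} we introduce the random subgraph $K$. We show that its homology bounds $L_t$ from below, and that it satisfies a product inequality in terms of $B$ (Theorem~\ref{theo:pattern}).

Section~\ref{sec:sharp} proves that the transition at $p_d$ is sharp in the infinite tiling. Below $p_d$ the function $B$ has an exponential moment (Theorem~\ref{theo:sub}). Above $p_d$, hiding an arbitrarily small fraction of the syndrome creates an uncertainty of order one (Theorem~\ref{theo:super}).

Section~\ref{sec:above} deduces that every family fails above $p_d$ (Theorem~\ref{theo:converse}). Section~\ref{sec:below} shows that the entropy vanishes up to $p_d$ and has no kink there (Theorem~\ref{theo:entropy}), and constructs codes that attain $p_d$ (Theorem~\ref{theo:attain}). The results are collected in Theorem~\ref{theo:final} of Section~\ref{sec:concl}.

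\section{Finite quotients of hyperbolic tilings and their homology}\label{sec:quot}

A \emph{periodic tiling} $G=(V,E,F)$ is a locally finite cell decomposition of the hyperbolic plane $\Hyp$, with a simple graph and with faces that are closed discs, invariant under a discrete cocompact group $\Gamma_0$ of isometries. All regular hyperbolic tilings and their periodic subdivisions are examples. We fix a torsion-free, orientation-preserving subgroup $\Gamma$ of finite index in $\Gamma_0$, and a finite set $V_0$ of representatives of the $\Gamma$-orbits of vertices. We write $d$ for the hyperbolic distance, $\Delta$ for the maximum degree, and $D\ge1$ for a bound on the diameters of the faces. We put $q=1-p$. The letters $c,C$ denote positive constants that may change from line to line.

A \emph{family of quotients} is a sequence $G_t=N_t\backslash G$, with $t\to\infty$, where $N_t$ has finite index in $\Gamma_0$ and $d(x,gx)\ge t$ for all $x\in\Hyp$ and $g\in N_t\setminus\{1\}$. Discs of radius less than $t/2$ embed in the quotient. By the Gauss--Bonnet formula,
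\begin{equation}\label{eq:GB}
|E_t|-|V_t|-|F_t|=\varrho\,|E_t|,
\end{equation}
where $\varrho>0$ depends only on $G$. This is the asymptotic rate of the codes.

Sets of vertices, edges and faces are identified with vectors over $\F_2$, and $\partial$ is the boundary map. A \emph{cycle} is a set of edges with zero boundary. The \emph{induced homology} $H_1(K)$ of $K\subset E_t$ is the space of cycles contained in $K$, modulo those that are sums of faces of $G_t$ \cite{DZ}. It is a subspace of $H_1(G_t)$ and increases with $K$.

Let $\eta_t$ be a random subset of $E_t$. Choose a coset $N_tg$ in $\Gamma_0$ uniformly at random, and pull $\eta_t$ back to $G$ by the covering map $x\mapsto N_tgx$. The resulting law is $\Gamma_0$-invariant. A \emph{local limit} of $(\eta_t)$ is a subsequential weak limit of these laws. Along such a subsequence, the expected proportion of edges of $G_t$ with a given local property converges to an average, with fixed positive weights, of its probabilities over the orbits of edges of $G$. The same holds for vertices and faces.

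\section{Errors as a percolation process}\label{sec:perc}

\subsection{The two-point function}

\begin{defi}
Let $\Lambda$ be a linear map on finite sets of edges; unless stated otherwise, $\Lambda=\partial$. For a finite set $S$ of edges, let $P_S$ be the law of $\Lambda(\e\cap S)$. The \emph{Bhattacharyya coefficient} and the \emph{overlap} of a shift $z$ are
$$B_S(z)=\sum_s\sqrt{P_S(s)P_S(s+z)},\qquad O_S(z)=\sum_s\min\big(P_S(s),P_S(s+z)\big).$$
For infinite $S$ we take the supremum over finite subsets. We write $B_S(x,y)=B_S(x+y)$.
\end{defi}

Thus $B=B_E$. This function is known in physics as a fidelity correlator \cite{Lessa}. The Cauchy--Schwarz inequality gives $O_S(z)\ge B_S(z)^2/2$.

\begin{lemma}\label{lemma:basic}
The first three properties below hold for both $B$ and $O$.
\begin{enumerate}
\item[(a)] $B_S(z)$ is nondecreasing in $S$ and in $p$.
\item[(b)] If $S$ and $S'$ are disjoint, then $B_{S\cup S'}(z+z')\ge B_S(z)B_{S'}(z')$.
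\item[(c)] For every finite set $\gamma$ of edges, $B_{S\cup\gamma}(z+\Lambda\gamma)\ge(p/q)^{|\gamma|}B_S(z)$.
\item[(d)] If $S_1,\dots,S_n$ are disjoint and have at most $k$ edges each, then
$$O_{\bigcup S_i}\Big(\sum z_i\Big)\ge(p/q)^{k\sqrt n/2}\prod B_{S_i}(z_i).$$
\end{enumerate}
\end{lemma}

\begin{proof}
By the data processing inequality, neither quantity decreases when we add an independent variable, or when we apply a linear map to the variable and to the shift. Raising $p$ amounts to adding independent noise, so (a) follows. For (b), consider the pair of variables and then their sum. For (c), use (a) and $P_{S\cup\gamma}(s+\Lambda\gamma)\ge(p/q)^{|\gamma|}P_{S\cup\gamma}(s)$.

For (d), assume that the product is positive. Draw independent $s_i$ with laws proportional to $\sqrt{P_{S_i}(s)P_{S_i}(s+z_i)}$. The variables $X_i=\ln(P_{S_i}(s_i+z_i)/P_{S_i}(s_i))$ are symmetric and bounded by $k\ln(q/p)$. The overlap of the $n$-tuple of syndromes equals $\Esp\exp(-|\sum X_i|/2)\prod B_{S_i}(z_i)$. Jensen's inequality concludes, since $\Esp|\sum X_i|\le k\sqrt n\ln(q/p)$.
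\end{proof}

By (c), $p_d$ does not depend on $o$. The next lemma is the counterpart of a classical inequality for increasing events \cite[Theorem 2.38]{Gr}.

\begin{lemma}\label{lemma:power}
If $0<p_0<p_1<1/2$, then $B_S(z)|_{p=p_0}\le\big(B_S(z)|_{p=p_1}\big)^{1+p_1-p_0}$.
\end{lemma}

\begin{proof}
We may assume that $S$ is finite and that $z$ lies in the support of $P=P_S$, which is a vector space independent of $p$. Write $B=B_S(z)$, $s^e=s+\Lambda e$ and $r(s)=\sqrt{P(s+z)/P(s)}$. Differentiating edge by edge gives
\begin{equation}\label{eq:heat}
(1-2p)\frac{dP(s)}{dp}=\sum_{e\in S}\big(P(s^e)-P(s)\big).
\end{equation}
Hence $(1-2p)\,dB/dp=\sum_{e,s}(P(s^e)-P(s))r(s)$. Average the summand over $s$, $s^e$, $s+z$ and $s^e+z$, using $r(s+z)=1/r(s)$ and $P(s+z)=P(s)r(s)^2$. This gives
$$(1-2p)\frac{dB}{dp}=\frac12\sum_{e,s}P(s)\frac{(r(s^e)-r(s))^2}{r(s^e)}\ge\frac12\sum_{e,s}P(s)\Big(\sqrt{r(s^e)}-\sqrt{r(s)}\Big)^2.$$
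The logarithmic Sobolev inequality for Bernoulli product measures \cite{DS} implies, for every function $\psi$,
$$\Esp[\psi^2\ln\psi^2]-\Esp[\psi^2]\ln\Esp[\psi^2]\le\frac12\sum_e\Esp\big(\psi(\e+e)-\psi(\e)\big)^2.$$
Take $\psi=\sqrt r$. Then $\Esp[r]=B$, and $\Esp[r\ln r]=0$ by the symmetry $s\mapsto s+z$. Therefore $dB/dp\ge B\ln(1/B)$, so that $\ee^p\ln(1/B)$ is nonincreasing. The claim follows.
\end{proof}

\subsection{Two errors with the same syndrome}

Consider a finite graph and a set $A$ of \emph{hidden} vertices, which may be random but is independent of $\e$. Given $A$ and $\e$, let $\e'$ be a new sample of the noise, conditioned to have the same syndrome as $\e$ outside $A$. Let $\omega$ be an independent Bernoulli percolation of parameter $(p/q)^2$. We set
$$\eta=\e+\e',\qquad K=\e\cup\e'\cup\omega.$$
This is a disordered version of the double random current of the Ising model, and the proof of Theorem~\ref{theo:pattern} uses the idea of its switching lemma \cite{GHS,Ai}.

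Let $\Free$ be the law obtained when $\e'$ is not conditioned. Under $\Free$, an edge lies in $K$ with $(\e,\e')$ equal to $(0,0)$, $(1,1)$, $(0,1)$, $(1,0)$ with respective probabilities $p^2,p^2,pq,pq$. Therefore
\begin{equation}\label{eq:uniform}
\text{under $\Free$, given $K$ and $\eta$, the set $\e$ is a uniform subset of $K$.}
\end{equation}

\begin{lemma}\label{lemma:homology}
On $G_t$, for every choice of $A$, we have $L_t(p)\ge\Esp\dim H_1(K)$, entropy being measured in bits. If $A=\emptyset$, then $\err_t(p)\le\Prob(H_1(K)\ne0)$.
\end{lemma}

\begin{proof}
Given $A$, the density of $\Prob$ with respect to $\Free$ is a function of $\eta$ and $\partial\e$. So, given $A,K,\eta$ and $\partial\e$, the set $\e$ is uniform among the subsets of $K$ with syndrome $\partial\e$. Its class is then uniform on a coset of $H_1(K)$. Conditioning reduces entropy, which proves the first claim. For the second, use the decoder that answers $[\e']$.
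\end{proof}

\begin{defi}
A \emph{pattern} is a finite list $\pi=(S_i,x_i,y_i)_i$, where the $S_i$ are disjoint sets of edges and $x_i,y_i$ are vertices. Its \emph{weight} is $\|\pi\|=\prod_iB_{S_i}(x_i,y_i)$. A set $X$ of edges \emph{realizes} $\pi$ if $X\cap S_i$ connects $x_i$ to $y_i$ for every $i$.
\end{defi}

\begin{theo}\label{theo:pattern}
\begin{enumerate}
\item[(a)] On a finite graph, with $A=\emptyset$, we have $\Prob(K\text{ realizes }\pi)\le\|\pi\|$.
\item[(b)] Let $x\ne y$. If every simple path from $x$ to $y$ in $S$ realizes a pattern of a countable family $\Pi$, then $B_S(x,y)\le\sum_{\pi\in\Pi}\|\pi\|$.
\end{enumerate}
\end{theo}

\begin{proof}
Fix $i$ and put $z=x_i+y_i$. Let $m_i(s,s')$ be the $\Free$-probability that $\e\cap S_i$ and $\e'\cap S_i$ have syndromes $s$ and $s'$, and that $K\cap S_i$ contains a path from $x_i$ to $y_i$. Choose this path as a function of $K\cap S_i$, and add it to both $\e$ and $\e'$. By \eqref{eq:uniform} we get $m_i(s,s')=m_i(s+z,s'+z)$. Now $m_i(s,s')\le P_{S_i}(s)P_{S_i}(s')$ for all $s,s'$. Taking the geometric mean of the two resulting bounds,
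$$m_i(s,s')\le\phi_i(s)\phi_i(s'),\qquad\text{where }\phi_i(s)=\sqrt{P_{S_i}(s)P_{S_i}(s+z)}.$$
Let $\phi_\pi$ be the convolution of the $\phi_i$ and of the law of the syndrome of the remaining edges. Its total mass is $\|\pi\|$. By independence of the edges under $\Free$,
$$m_\pi(s,s'):=\Free(\partial\e=s,\ \partial\e'=s',\ K\text{ realizes }\pi)\le\phi_\pi(s)\phi_\pi(s').$$

Let $P$ be the law of $\partial\e$. Since $m_\pi(s,s)\le P(s)^2$, the probability in (a) is
$$\sum_s\frac{m_\pi(s,s)}{P(s)}\le\sum_s\sqrt{m_\pi(s,s)}\le\|\pi\|.$$

For (b) we may assume that $S$ is finite and is the whole graph, by restricting the patterns. If $\partial\e+\partial\e'=x+y$, then $\eta\subset K$ contains a path from $x$ to $y$. Hence $P(s)P(s+x+y)\le\sum_\pi\phi_\pi(s)\phi_\pi(s+x+y)$, and
$$B_S(x,y)\le\sum_\pi\sum_s\sqrt{\phi_\pi(s)\phi_\pi(s+x+y)}\le\sum_\pi\|\pi\|$$
by the Cauchy--Schwarz inequality.
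\end{proof}

\begin{coro}\label{coro:bounds}
Let $\mathrm{gr}(G)>1$ be the exponential growth rate of the spheres of the graph $G$. Then
$$\frac1{\Delta-1}\le2\sqrt{p_d(1-p_d)}\le\frac1{\mathrm{gr}(G)}.$$
In particular $0<p_d<1/2$.
\end{coro}

\begin{proof}
A single edge has coefficient $2\sqrt{pq}$ between its endpoints. By Theorem~\ref{theo:pattern}(b), $B(o,x)$ is at most the sum of $(2\sqrt{pq})^{|\gamma|}$ over the simple paths $\gamma$ from $o$ to $x$. By Lemma~\ref{lemma:basic}(b), it is at least the term of a shortest path.
\end{proof}

\section{Sharpness of the transition in the infinite tiling}\label{sec:sharp}

\subsection{Crossing a strip}

The geodesic flow of $\Gamma\backslash\Hyp$ has a dense orbit, and the pairs of endpoints of axes of $\Gamma$ are dense among pairs of boundary points \cite{He}. So there is a closed geodesic whose tangent vectors are as dense as we wish. Let $\ell$ be a lift of it, let $h$ be a closed half-plane bounded by $\ell$, and let $Z=\langle a\rangle$ be the stabilizer of $h$ in $\Gamma$. Let $U$ be a finite set of representatives of the $Z$-orbits of vertices within distance $D$ of $\ell$. We take $o\in U\cap h$.

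For $r\ge r_0=2D+3$, put
$$\Gamma_r=\{g\in\Gamma\ :\ gh\subset h,\ |d(\ell,g\ell)-r|\le1\}.$$
To each point $z$ of an oriented geodesic we can attach $g_z\in\Gamma$ such that $g_z\ell$ crosses the geodesic close to $z$, almost orthogonally, with $g_zh$ lying ahead. If the closed geodesic is dense enough, the following holds.
\begin{itemize}
\item The points of the geodesic at distance at least $1$ behind $z$ are outside $g_zh$, and those at distance at least $1$ ahead are inside.
\item If $z'$ lies at distance $r\ge r_0$ ahead of $z$, then $g_z^{-1}g_{z'}\in\Gamma_r$.
\end{itemize}
Multiplying $g_z$ by an element of $Z$, we also ensure $d(z,g_zo)\le C_0$ for a constant $C_0$.

For $g\in\Gamma_r$, let $S(g)$ be the set of edges with both ends in the strip $h\setminus gh$. Define
$$\beta(g)=\sum_{u,v\in U}B_{S(g)}(u,gv),\qquad\Phi_r(p)=\sum_{g\in\Gamma_r}\beta(g).$$
Strip crossings will serve the same purpose as bridges do for self-avoiding walks \cite{HW}.

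\begin{theo}\label{theo:sub}
There is $c_0>0$ such that, if $\Phi_r(p)<c_0$ for some $r\ge r_0$, then
\begin{equation}\label{eq:moment}
\sup_{u\in V}\sum_{x\in V}B(u,x)\,\ee^{3\kappa d(u,x)}<\infty\quad\text{for some }\kappa>0.
\end{equation}
Consequently \eqref{eq:moment} holds for all $p<p_d$, and $\Phi_r(p)\ge c_0$ for all $p>p_d$ and $r\ge r_0$.
\end{theo}

\begin{proof}
Let $k\ge1$ and $kr+2\le d(o,x)<(k+1)r+2$. For $0\le i\le k$, let $g_i$ be attached to the point at distance $1+ir$ from $o$ on the segment $[o,x]$. The elements $m_i=g_{i-1}^{-1}g_i$ lie in $\Gamma_r$ and satisfy $d(o,m_io)\le r+2C_0$.

A path from $o$ to $x$ crosses each of the disjoint strips $g_{i-1}S(m_i)$, from a vertex within $D$ of $g_{i-1}\ell$ to a vertex within $D$ of $g_i\ell$. The lines $\ell$ and $m_i\ell$ are distinct, so the elements $a^jm_ia^{j'}$ are all distinct. Theorem~\ref{theo:pattern}(b) therefore gives
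$$B(o,x)\le\prod_{i=1}^k\ \sum_{g\in Zm_iZ}\beta(g).$$

Take two points on lines at distance $\rho\ge1$ from each other, at distances $s$ and $s'$ from the common perpendicular. Their distance is at least $\rho+s+s'-C$. Hence a double coset $ZmZ\subset\Gamma_r$ has at most $C_1$ elements $m'$ with $d(o,m'o)\le r+2C_0$, where $C_1$ does not depend on $r$. Given $m_1,\dots,m_k$, there are at most $C(r)$ possibilities for $g_0$ and $x$. The sum of $B(o,x)$ over the vertices $x$ considered is thus at most $C(r)(C_1\Phi_r)^k$. This proves \eqref{eq:moment} for $u=o$, with $c_0=1/C_1$. The other vertices follow by invariance and Lemma~\ref{lemma:basic}(c).

Finally $\Phi_r(p)\le|U|\sum_{u\in U}\sum_{d(u,x)\ge r-1-2D}B(u,x)$, which tends to $0$ if $p<p_d$.
\end{proof}

\subsection{Instability above the threshold}

Let $O^A_S(y)$ be the overlap of the shift by a single vertex $y$, when $\Lambda$ is the syndrome restricted to $V\setminus A$. If $A$ is empty, this overlap vanishes by parity. It corresponds to the probability that $y$ is connected to $A$ in percolation.

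\begin{theo}\label{theo:super}
Let $p>p_d$. There are a half-plane $h'$, a vertex $y\in h'$ and $c>0$ with the following property. For every $\delta\in(0,1)$ there is a finite set $S$ of edges with both ends in $h'$ such that $\Esp\,O_S^A(y)\ge c$, where $A$ contains each vertex independently with probability $\delta$.
\end{theo}

\begin{proof}
A bounded neighbourhood of $h$ is contained in a half-plane, so it is enough to work in such a neighbourhood. Fix $p_d<p_0<p_1<p$, and evaluate $\beta$ at $p_1$.

Suppose first that $\sup_{\Gamma_r}\beta$ does not tend to $0$. Then there are $y\in U$, $c>0$ and infinitely many vertices $x$ such that $B_{S_x}(y,x)\ge c$ for a finite set $S_x$ of edges in $h$. Take so many of them that one lies in $A$ with probability at least $1/2$, and let $S$ be the union of their sets $S_x$. When $x\in A$ we have $O^A_S(y)\ge O_S(x+y)\ge c^2/2$, and we are done.

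Otherwise, Theorem~\ref{theo:sub} and Lemma~\ref{lemma:power} give $c_0\le\Phi_r(p_0)\le\Phi_r(p_1)(\sup_{\Gamma_r}\beta)^{p_1-p_0}$. Hence $\Phi_r(p_1)\to\infty$, and we use this to embed a supercritical branching process.

\step{Disjoint half-planes}
For $g\in\Gamma_r$, the orthogonal projection of $gh$ on $\ell$ has length at most $2/\sinh(r-1)$. A point moving at distance $r-1$ from $\ell$ travels $\cosh(r-1)$ times faster than its projection. So if two such half-planes meet, their points nearest to $\ell$ are within distance $7$. Each of them therefore meets a number of others that is bounded independently of $r$. By colouring them, we find finite sets $\Sigma\subset\Gamma_r$ whose half-planes $gh$ are pairwise equal or disjoint, and for which $\sum_{g\in\Sigma}\beta(g)$ is as large as we wish.

Fix $b\in\Gamma$, independently of $r$, such that $bh\subset h$, $d(\ell,b\ell)>D$, and the half-planes $a^jbh$ are disjoint. Call the elements $m=gb$, for $g\in\Sigma$, \emph{letters}. The half-planes $mh$ are then pairwise disjoint.

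For each letter choose $u,v\in U$ and a finite $S_m\subset S(g)$ with $B_m:=B_{S_m}(u,gv)\ge\beta(g)/(2|U|^2)$. Choose also paths from $o$ to $u$ and from $gv$ to $mo$, of total length at most a constant $k_0$ independent of $r$. We now fix $r$ and $\Sigma$ such that
$$\lambda=\Big(\frac{p_1}{1-p_1}\Big)^{k_0}\sum_mB_m>1.$$
All these sets and paths lie within some distance $R$ of $o$.

Let $T_n$ be the union of their translates by all words of length less than $n$ in the letters. For a word $w=m_1\cdots m_n$, the sets $m_1\cdots m_{i-1}S_{m_i}$ lie in disjoint strips. By Lemma~\ref{lemma:basic}(d) and (c), at noise $p_1$,
\begin{equation}\label{eq:growth}
\sum_{|w|=n}O_{T_n}(o+wo)\ge\ee^{-C\sqrt n}\lambda^n.
\end{equation}

\step{A tree of disjoint cells}
Noise of rate $p$ is the sum of independent noises of rates $p_1$ and $p_2$, for some $p_2>0$. We may thus replace each edge by two parallel copies, forming a first layer with noise $p_1$ and a second with noise $p_2$. Fix an integer $J>2R+1$ and a path $\gamma$ from $o$ to $b^Jo$. The \emph{cell} $T$ consists of $T_n$ in the first layer and of the paths $w\gamma$, for $|w|=n$, in the second. Call the $M$ elements $wb^J$ \emph{steps}. By \eqref{eq:growth} and Lemma~\ref{lemma:basic}(b), for $n$ large,
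$$\theta=\sum_{\text{steps }\tau}O_T(o+\tau o)>1.$$

We claim that for $n$ large the cells $\tau T$, where $\tau$ ranges over the words in the steps, are edge-disjoint. Let $X=\{w'o:|w'|\le n\}$, a subset of $h$. It avoids $wbh$ whenever $|w|=n$, because the half-planes of the letters are disjoint and $o$ lies neither in them nor in $bh$.

Given two distinct words $\tau,\tau'$ in the steps, we may assume that $\tau$ is not a prefix of $\tau'$. Write $\tau=\tau''wb^J$. Then $\tau'X$ avoids $\tau''wbh$, while $\tau X\subset\tau h=\tau''wb^Jh$. So $d(\tau X,\tau'X)\ge J-1>2R$, and the first layers are disjoint. The points $\tau w'o$ with $|w'|=n$ are at distance at least $n$ from the complement of $\tau h$, hence from $\tau'X$. So the second layers are disjoint once $n$ exceeds twice the diameter of $\gamma$. We fix such an $n$.

\step{Recursion}
We now argue as for the stability condition of density evolution \cite{RU}. Let $T^{(k)}$ be the union of the cells $\tau T$ over words with fewer than $k$ steps. Its \emph{leaves} are the distinct vertices $\tau o$, for words with $k$ steps. Let $a_k(A)$ be the overlap of the shift $o$ in $T^{(k)}$ when only the leaves in $A$ are hidden. Put $\alpha_k=\Esp\,a_k(A)$, so that $\alpha_0=\delta$.

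Let $0<\alpha\le\alpha_k$. The syndrome of $T^{(k+1)}$ is the sum of the independent syndromes of $T$ and of the $M$ sets $\tau T^{(k)}$. For any law $P$, the measure $\min(P(s),P(s+z))$ is invariant under the shift $z$. Hence, given $A$, the visible syndrome of $\tau T^{(k)}$ can be sampled by first declaring $\tau$ \emph{free} with probability $a_k(\tau^{-1}A)\alpha/\alpha_k$, in such a way that its law when $\tau$ is free is invariant under the shift $\tau o$. After averaging over $A$, the steps are free independently, each with probability $\alpha$.

When $\tau$ is the only free step, the shifts $o$ and $o+\tau o$ of the total syndrome have the same overlap, and this is at least $O_T(o+\tau o)$. The overlap is a concave function of the law, so
$$\alpha_{k+1}\ge\theta\,\alpha(1-\alpha)^{M-1}.$$
Choose $\alpha_*>0$ with $\theta'=\theta(1-\alpha_*)^{M-1}>1$. Then $\alpha_{k+1}\ge\theta'\min(\alpha_k,\alpha_*)$, so $\alpha_k\ge\alpha_*$ for large $k$. The number $\alpha_*$ does not depend on $\delta$. We take $y=o$, and for $S$ the edges of $G$ used by $T^{(k)}$. Adding the unused copies of these edges and hiding all of $A$ can only increase the overlap.
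\end{proof}

\section{Appearance of homology above the threshold}\label{sec:above}

The subgraph $K$ contains $\eta$ and an independent Bernoulli percolation. This is enough to turn infinite components of $\eta$ into a linear amount of homology.

\begin{lemma}\label{lemma:finite}
Let $p_t\to p\in(0,1/2)$ and $L_t(p_t)=o(|E_t|)$. For any choice of hidden sets, every local limit of the sets $\eta_t$ has almost surely only finite components.
\end{lemma}

\begin{proof}
Give the edges independent uniform labels in $[0,1]$, and let $K_u$ be the union of $\eta_t$ and of the edges with label at most $u$. We use the same notation in the limit. Fix $0<u_0<(p/q)^2$. By Lemma~\ref{lemma:homology},
\begin{equation}\label{eq:small}
\Esp\dim H_1(K_{u_0})=o(|E_t|).
\end{equation}

\step{At most one infinite component}
Let $M$ bound the lengths of the faces. Call an edge outside $K_u$ an \emph{$R$-link} if its endpoints lie in components with at least $R$ vertices, and are not joined in $K_u$ by a path of length at most $MR$. As $u$ increases, the addition of an $R$-link $e$ has one of three effects.
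\begin{itemize}
\item It merges two components with at least $R$ vertices each. This happens at most $|V_t|/R$ times.
\item It raises $\dim H_1$ by one.
\item It creates a cycle through $e$ that is a sum of faces. It then splits a component of the dual graph formed by the edges outside $K_u$. The boundary of either part is a cycle of $K_u+e$ containing $e$, so both parts have at least $R$ faces. By time reversal, this happens at most $|F_t|/R$ times.
\end{itemize}
Being an $R$-link is a local property. By \eqref{eq:small}, in the limit every edge $e$ of $G$ satisfies $\int_0^{u_0}\Prob(e\text{ is an $R$-link of }K_u)\,du\le C/R$. Letting $R\to\infty$, we find $u\in(0,u_0)$ such that almost surely no edge joins two distinct infinite components of $K_u$.

If there were several infinite components, we could take a shortest path joining two of them and add all its edges but one. This would produce such an edge with positive probability, since the labels are independent of $\eta$. So $K_u$ has at most one infinite component.

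\step{No infinite component}
Let $\nu$ be the probability that it has one. Call a vertex \emph{large} if its component in $K_u$ has at least $R_2$ vertices. Call an edge \emph{good} if each endpoint has a large vertex within graph distance $R_1$, and if all the large vertices within graph distance $R_1$ of either endpoint are joined to one another by paths of $K_u$ of length at most $R_3$. Let $R_3$, then $R_2$, then $R_1$ tend to infinity. The indicator that a given edge of $G$ is good converges almost surely to the indicator that there is an infinite component.

In $G_t$, let $E'$ be the set of good edges, and let $V'$ and $F'$ be the vertices and faces incident to them. Attach each vertex of $V'$ to a large vertex by a path of length at most $R_1$. A good edge, the two attaching paths and a path of $K_u$ form a closed walk of bounded length, which is a sum of faces when $t$ is large. Summing along a cycle of $E'$, the attaching paths cancel. Hence $H_1(E')\subset H_1(K_u)$.

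The cycles of $E'$ form a space of dimension at least $|E'|-|V'|$. A boundary $\partial I$ contained in $E'$ is determined by $I\cap F'$. Therefore
$$\dim H_1(K_u)\ge|E'|-|V'|-|F'|.$$
Take expectations, divide by $|E_t|$, and let $t,R_3,R_2,R_1$ tend to infinity in this order. By \eqref{eq:GB} the right-hand side tends to $\nu\varrho$. By \eqref{eq:small}, $\nu=0$.
\end{proof}

\begin{theo}\label{theo:converse}
Let $p>p_d$. For every family of quotients there is $c>0$ such that, for large $t$,
$$L_t(p)\ge c|E_t|\qquad\text{and}\qquad\err_t(p)\ge1-\ee^{-c|E_t|}.$$
\end{theo}

\begin{proof}
Suppose that $L_t(p)=o(|E_t|)$ along a subsequence.

\step{An invisible move}
Take $h'$ and $y$ from Theorem~\ref{theo:super}. Using high powers of elements of $\Gamma$, we can find translates $g_1h'$ and $g_2h'$ as far apart as we wish. We can then separate them by a bi-infinite simple path $(f_j)_{j\in\mathbb Z}$ of the dual graph that crosses none of their edges, and whose distance to them tends to infinity as $|j|\to\infty$. Let $\mathrm{cr}(X)\in\F_2$ be the parity of the number of edges of $X$ that it crosses. Fix a path $\gamma$ from $g_1y$ to $g_2y$, so that $\mathrm{cr}(\gamma)=1$.

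Given $\delta$, take $S$ and $A$ as in Theorem~\ref{theo:super}. On $S'=g_1S\cup g_2S\cup\gamma$, consider the linear map
$$\Lambda X=\big((\partial X)|_{V\setminus A},\ \mathrm{cr}(X)\big).$$
By Lemma~\ref{lemma:basic}(b) and (c), the overlap of the shift $z=(0,1)$ is at least
$$(p/q)^{|\gamma|}\,O^A_{g_1S}(g_1y)\,O^A_{g_2S}(g_2y).$$
The last two factors are independent. So the expected overlap is at least some $c_1>0$ that does not depend on $\delta$.

Put $s=\Lambda(\e\cap S')$. With probability $\min(1,P_{S'}(s+z)/P_{S'}(s))$, resample $\e\cap S'$ conditionally on having image $s+z$; otherwise do nothing. Call the result $\e^\sharp$. Given $A$, it has the same law as $\e$, and it has the same syndrome outside $A$. Moreover $\mathrm{cr}(\e+\e^\sharp)=1$ with probability at least $c_1$.

Let $\delta=\delta_t$ tend to $0$ so slowly that $S'$ stays within distance $t/4$ of $o$. Hide the vertices of $G_t$ independently with probability $\delta_t$, and perform the move in the image of $S'$ under the random covering map. Draw a single $\e'$ given the visible syndrome, and put $\eta=\e+\e'$ and $\eta^\sharp=\e^\sharp+\e'$. Given the covering map, $\eta$ and $\eta^\sharp$ have the same law.

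Pull the pair back to $G$ and pass to a weak limit. We obtain random sets $\eta,\eta^\sharp$ with the same invariant law, and with even degrees since $\delta_t\to0$. They agree outside $\Omega=g_1h'\cup g_2h'\cup\gamma$, and
\begin{equation}\label{eq:odd}
\Prob\big(\mathrm{cr}(\eta+\eta^\sharp)=1\big)\ge c_1.
\end{equation}
By Lemma~\ref{lemma:finite}, all their components are finite.

\step{Finite components forbid the move}
Each component $X$ of $\eta$ is the boundary of a unique finite set $I(X)$ of faces. The linear isoperimetric inequality gives $|I(X)|\le C|X|$. Let every edge of $X$ send mass $1/|X|$ to every face of $I(X)$. An edge sends at most $C$ in total. By the mass-transport principle \cite{LP}, a face $f$ lies in $I(X)$ for a number of components $X$ that has finite expectation. Let $\sigma(f)$ be the parity of this number, so that $\partial\sigma=\eta$. Define $\sigma^\sharp$ from $\eta^\sharp$ in the same way. For all large $j$,
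$$\mathrm{cr}(\eta+\eta^\sharp)=(\sigma+\sigma^\sharp)(f_j)+(\sigma+\sigma^\sharp)(f_{-j}).$$
By invariance, with probability tending to $1$, all the components $X$ of $\eta$ or $\eta^\sharp$ with $f_{\pm j}\in I(X)$ stay at distance more than $D$ from $\Omega$. They are then components of both sets, and the right-hand side vanishes. This contradicts \eqref{eq:odd}, so $L_t(p)\ge c|E_t|$ for large $t$.

\step{Concentration}
Let $Y$ be $-\log_2$ of the conditional probability of the class $[\e]$ given $\partial\e$. Its mean is $L_t=L_t(p)$, and flipping one edge changes it by at most $2\log_2(q/p)$. The bounded differences inequality gives $\Prob(Y\le L_t/2)\le\ee^{-c|E_t|}$. Any decoder succeeds with probability at most $\Prob(Y\le L_t/2)+2^{-L_t/2}$.
\end{proof}

\section{Decoding below the threshold}\label{sec:below}

In this section no vertex is hidden.

\subsection{The logical entropy}

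\begin{theo}\label{theo:entropy}
For every family of quotients, $L_t(p)=o(|E_t|)$ when $p\le p_d$. Moreover $\limsup_tL_t(p)/|E_t|=o(p-p_d)$ as $p$ decreases to $p_d$.
\end{theo}

\begin{proof}
Each component of $\eta$ is a cycle. Call it \emph{essential} if it is not a sum of faces, and let $Q_t(p)$ be the expected proportion of edges of $G_t$ that lie in essential components. We first show that, uniformly on compact subintervals of $(0,1/2)$,
\begin{equation}\label{eq:derivative}
\frac{dL_t}{dp}\le C\,|E_t|\,Q_t(p).
\end{equation}
For a linear map $\Lambda$, put $x_e=\Prob(e\in\e\mid\Lambda\e)$. Equation \eqref{eq:heat} gives
$$(1-2p)\frac{dH(\Lambda\e)}{dp}=-\sum_e\Esp\log_2\Big(\frac pq(1-x_e)+\frac qp\,x_e\Big).$$
Since $L_t=H([\e])-H(\partial\e)$, we get
$$\frac{dL_t}{dp}\le C\sum_e\Esp\big|\Prob(e\in\e\mid[\e])-\Prob(e\in\e\mid\partial\e)\big|.$$
The term of $e$ equals $\Esp[\psi([\e])(1_{e\in\e}-1_{e\in\e'})]$ for a suitable sign $\psi$. If $e$ lies in a component of $\eta$ that is not essential, add this component to both $\e$ and $\e'$. This preserves their law and the class $[\e]$, and changes the sign of the integrand. So only essential components contribute, which proves \eqref{eq:derivative}.

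An essential component cannot lie in an embedded disc. Theorem~\ref{theo:pattern}(a), applied in a disc of radius $t/3$, and \eqref{eq:moment} give $Q_t(p)\le C\ee^{-\kappa t}$ for $p<p_d$. Now $L_t(p')/|E_t|$ is at most the binary entropy of $p'$, which tends to $0$ with $p'$. Integrating \eqref{eq:derivative} from a small $p'$ to $p\le p_d$ proves the first claim, by bounded convergence.

If $p_t\to p_d$, then \eqref{eq:derivative} also gives $L_t(p_t)=o(|E_t|)$, and Lemma~\ref{lemma:finite} gives $Q_t(p_t)\to0$. This holds along any subsequence of the family. Hence $\limsup_t\sup_{[p_d,p]}Q_t$ tends to $0$ as $p\downarrow p_d$. Integrating from $p_d$ to $p$ proves the second claim.
\end{proof}

\subsection{Quotients that attain the threshold}

Sublinear entropy does not imply a small failure probability, because a quotient may have too many short non-trivial cycles. This already happens for erasures \cite{WP}. To bound $\err_t$ we must follow long paths of $K$ around the quotient, and Theorem~\ref{theo:pattern} requires disjoint regions. Discs are too large for this purpose. We use neighbourhoods of trees instead, in the spirit of the tree-graph bounds of \cite{AN}.

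\begin{lemma}\label{lemma:blocks}
Let $p<p_d$. We can attach to each vertex $u$, equivariantly under $\Gamma$, a finite set $\mathcal F(u)$ of pairs $(T,\pi)$ with the following properties. The set $T$ is a finite set of vertices containing $u$, and $\pi$ is a pattern of the subgraph induced by $T$. Every infinite simple path from $u$ realizes one of these patterns. Finally,
$$\sum_{(T,\pi)\in\mathcal F(u)}\Delta\,|T|\,\|\pi\|\le\frac12.$$
\end{lemma}

\begin{proof}
It suffices to treat $u\in V_0$. Fix an integer $n\ge1/\kappa$, with $\kappa$ as in \eqref{eq:moment}, and let $r$ be large. Constants may depend on $n$ but not on $r$. Ties between nearest points are broken by a fixed rule.

Given a path from $u$, put $Y_0=\{u\}$. For $1\le i\le n$, let $x_i$ be the first vertex of the path at distance at least $r$ from $Y_{i-1}$. Obtain $Y_i$ by joining $x_i$ to its nearest point in $Y_{i-1}$ by a geodesic segment. Then $Y=Y_n$ is a tree made of at most $2n$ segments, with total length between $nr$ and $n(r+D)$, and with leaves among $u,x_1,\dots,x_n$. Let $T$ be the set of vertices within distance $r$ of $Y$. The path up to $x_n$ stays in $T$ and visits all the $x_i$. Moreover $|T|\le Cr\ee^r$.

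We use a standard property of a closed quasiconvex subset of $\Hyp$ \cite[Chapter 10]{CDP}. If $y,y'$ are nearest points to $x,x'$ in it and $d(y,y')>C$, then
\begin{equation}\label{eq:proj}
d(x,x')\ge d(x,y)+d(y,y')+d(y',x')-C,
\end{equation}
where $C$ depends only on the quasiconvexity constant. By induction on $i$, \eqref{eq:proj} shows that distances along $Y_i$ exceed distances in $\Hyp$ by at most a constant, and so that $Y_i$ is quasiconvex with a constant independent of $r$.

In particular, adjacent vertices project to points of $Y$ at bounded distance along $Y$. For each segment of $Y$ longer than a suitable constant, let $S_j$ be the set of edges of $T$ whose ends both project into its interior. These sets are disjoint. The path up to $x_n$ visits all the leaves, so it contains a subpath in $S_j$ between vertices $u_j,v_j$ that project within bounded distance of the two ends of the segment. By \eqref{eq:proj}, $[u_j,v_j]$ passes within bounded distance of both ends. Let $\pi=(S_j,u_j,v_j)_j$, and let $\mathcal F(u)$ be the set of all pairs $(T,\pi)$ obtained in this way. Such a pair is determined by the vertices $x_i,u_j,v_j$.

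For vertices $y,y'$, let $\widehat B(y,y')$ be the sum of $B(v,v')$ over all pairs such that $[v,v']$ passes within $C_2$ of both $y$ and $y'$. Here $C_2$ is a large constant. Note that $\widehat B(y,y')\ge B(y,y)=1$ when $d(y,y')\le C_2$. A pair $(v,v')$ contributes to at most $C(1+d(v,v'))^2$ pairs $(y,y')$. Hence, by $\Gamma$-invariance and \eqref{eq:moment},
$$\sum_{y\in V_0}\sum_{y'}\widehat B(y,y')\,\ee^{2\kappa d(y,y')}\le C\sum_{v\in V_0}\sum_{v'}B(v,v')\,(1+d(v,v'))^2\,\ee^{2\kappa d(v,v')}<\infty.$$

Move each node of $Y$ to a nearest vertex of $G$; this does not move the $x_i$. Then $\sum\|\pi\|$ is bounded by a sum, over boundedly many labelled trees rooted at $u$ and over the positions of their nodes, of the product of $\widehat B$ along the segments. The total length is at least $nr-C$. Summing from the leaves to the root gives $\sum\|\pi\|\le C\ee^{-2\kappa nr}\le C\ee^{-2r}$. The sum in the statement is thus at most $Cr\ee^{-r}$.
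\end{proof}

Let $|g|$ be the word length of $g\in\Gamma$, and let $\fix_X(g)$ be its number of fixed points in a finite $\Gamma$-set $X$.

\begin{lemma}\label{lemma:union}
Let $p<p_d$. There is $W:\Gamma\to[0,\infty)$ with $\sum_g|g|W(g)<\infty$ such that, whenever $N_t\subset\Gamma$,
$$\err_t(p)\le\sum_{g\ne1}\fix_{N_t\backslash\Gamma}(g)\,W(g).$$
\end{lemma}

\begin{proof}
Let $\varphi(u,v)$ be the sum of $\|\pi\|$ over the pairs $(T,\pi)\in\mathcal F(u)$ such that $v$ has a neighbour in $T$. The rows of the matrix $\varphi$ have sum at most $1/2$. Let $R$ bound the distance from $u$ to the vertices of these sets $T$ and to their neighbours. Put
$$W(g)=\sum_{u\in V_0}\ \sum_{k\ge0}\ \sum_{v\,:\,d(v,gu)\le2R}\varphi^k(u,v).$$
Then $\sum_g|g|W(g)\le C\sum_k(k+1)2^{-k}<\infty$.

If $H_1(K)\ne0$, then $K$ contains a non-contractible simple cycle, whose lift contains an infinite simple path. Let $u_1$ be its first vertex. Given $u_k$, choose $(T_k,\pi_k)\in\mathcal F(u_k)$ such that the path from $u_k$ realizes $\pi_k$. Let $u_{k+1}$ be the vertex that follows the last visit to $T_k$. The path from $u_k$ then avoids $T_1,\dots,T_{k-1}$.

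The $u_k$ are distinct and the quotient is finite. So there is a least $j$ such that $T_j$ meets $gT_i$ for some $i\le j$ and some $g\in N_t\setminus\{1\}$. We have $d(u_j,gu_i)\le2R$, and $T_i\cup\dots\cup T_{j-1}$ embeds in $G_t$. For $i\le k<j$, delete from the sets of $\pi_k$ the edges that touch $T_i\cup\dots\cup T_{k-1}$. Together these patterns now project to a single pattern of $G_t$. It is realized by $K$, and its weight is at most $\prod_{k=i}^{j-1}\|\pi_k\|$.

Translating by $N_t$, we may assume that $u_i=g'u$, where $u\in V_0$ and $g'$ belongs to a fixed set of representatives of $N_t\backslash\Gamma$. Lemma~\ref{lemma:homology}, Theorem~\ref{theo:pattern}(a) and a union bound over the sequences $(T_k,\pi_k,u_{k+1})_{i\le k<j}$ give
$$\err_t(p)\le\sum_{g'}\ \sum_{g\in N_t\setminus\{1\}}W(g'^{-1}gg'),$$
which is the stated sum.
\end{proof}

It remains to find actions of $\Gamma$ with few fixed points. As in \cite{TZ}, they come from reducing matrices modulo a prime.

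\begin{lemma}\label{lemma:covers}
Let $W\ge0$ satisfy $\sum_g|g|W(g)<\infty$. Let $\delta>0$ and let $\Omega\subset\Gamma\setminus\{1\}$ be finite. There is a nonempty finite $\Gamma$-set $X$ in which no element of $\Omega$ has a fixed point, and such that $\sum_{g\ne1}\fix_X(g)W(g)\le\delta$.
\end{lemma}

\begin{proof}
Every closed orientable surface group of genus at least $2$ is isomorphic to a cocompact Fuchsian group with rational matrix entries \cite{Ta}. Lifting it, we regard $\Gamma$ as a subgroup of $SL_2(\Q)$ with $|\tr g|>2$ for $g\ne1$. The numerators and denominators of the entries of $g$ are at most $\ee^{C|g|}$, and only finitely many primes divide a denominator.

Let $k$ be an odd prime. Choose a prime $l\equiv1\bmod k$ uniformly in $[Q,2Q]$, with $Q$ large. Let $X$ be the set of nonzero vectors of $\F_l^2$ modulo multiplication by $k$-th powers. It has $k(l+1)$ elements, and $\fix_X(g)$ is always a multiple of $k$.

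Let $g\ne1$. At most $C|g|/\ln Q$ of our primes divide the numerator of $(\tr g)^2-4$. For the others, $\fix_X(g)$ is $k$ times the number of eigenvalues of $g$ that are $k$-th powers in $\F_l$. This is the number of roots in $\F_l$ of
$$f_g(x)=x^{2k}-(\tr g)\,x^k+1.$$
By the prime number theorem in progressions, $\Esp\fix_X(g)\le Ck^2|g|$ for all $g\ne1$ and all large $Q$. By Chebotarev's theorem, as $Q\to\infty$, $\Esp\fix_X(g)$ tends to the number $n_g$ of irreducible factors of $f_g$ over the cyclotomic field $\Q(\zeta_k)$.

An eigenvalue $\lambda$ of $g$ has degree at most $2$ and logarithmic height at most $C|g|$, and it is not a root of unity. The heights of nonzero numbers of degree at most $2$, other than roots of unity, are bounded away from $0$. So there is a constant $C_3\ge1$ such that, for $k>C_3|g|$, the number $\lambda$ is not a $k$-th power in $\Q(\lambda)$. The polynomials $x^k-\lambda^{\pm1}$ are then irreducible over $\Q(\lambda)$. They remain so over $\Q(\lambda,\zeta_k)$, an extension of degree prime to $k$. Hence $n_g\le2$ if $k>C_3|g|$. Since $n_g\le2k$, we have $n_g\le2C_3|g|$ in all cases.

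Enlarge $\Omega$ so that $\sum_{g\notin\Omega}2C_3|g|W(g)<\delta/4$. Then take $k$ larger than $8|\Omega|$ and than $C_3\max_\Omega|g|$. For large $Q$, the probability that some element of $\Omega$ has a fixed point is at most $2|\Omega|/k+o(1)<1/4$. By dominated convergence and Markov's inequality, the sum over $g\notin\Omega\cup\{1\}$ exceeds $\delta$ with probability less than $1/4$. So some prime $l$ gives the required set.
\end{proof}

\begin{theo}\label{theo:attain}
There is a family of quotients such that $\err_t(p)\to0$ for every $p<p_d$.
\end{theo}

\begin{proof}
Let $p_t$ increase strictly to $p_d$. Apply Lemma~\ref{lemma:covers} to the function $W$ given by Lemma~\ref{lemma:union} at $p_t$, with $\delta=1/t$. Take for $\Omega$ a set of representatives of the finitely many non-trivial conjugacy classes of translation length less than $t$. Let $N_t$ be the stabilizer of a point of $X$. Its non-trivial elements move every point by at least $t$, and $\err_t(p_t)\le1/t$. Finally, $\err_t$ is nondecreasing in $p$, since a decoder can add noise of its own.
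\end{proof}

\section{Concluding comments}\label{sec:concl}

Theorems \ref{theo:converse}, \ref{theo:entropy} and \ref{theo:attain} together give our main result.

\begin{theo}\label{theo:final}
Let $G$ be a periodic tiling of the hyperbolic plane, and let $p_d\in(0,1/2)$ be defined by \eqref{eq:pd}.
\begin{enumerate}
\item If $p\le p_d$, then $L_t(p)/|E_t|\to0$ for every family of quotients.
\item If $p_d<p<1/2$, then $\liminf_tL_t(p)/|E_t|>0$ for every family, and the success probability of every decoder is exponentially small in $|E_t|$.
\item For every family, $\limsup_tL_t(p)/|E_t|=o(p-p_d)$ as $p\downarrow p_d$.
\item There is a family for which $\err_t(p)\to0$ at every $p<p_d$.
\end{enumerate}
\end{theo}

For a regular tiling $G$ with dual $G^*$, adding the two functions $W$ in the proof of Theorem~\ref{theo:attain} gives a family that serves both tilings. The best threshold of these quantum codes against independent bit and phase flips is therefore exactly $\min(p_d(G),p_d(G^*))$.

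The growth rate of $G(5)$ is the largest root $3.506\ldots$ of $x^4-3x^3-x^2-3x+1$ \cite{PP}. Corollary~\ref{coro:bounds} then gives the bounds $0.0158<p_d<0.0208$ announced in the introduction. As with $p_c$, we have no closed formula for $p_d$. Our results concern optimal decoding, and say nothing about its running time.

The simulations of \cite{PB} pointed to a strongly first-order transition along the Nishimori line. Part 3 of the theorem shows that the logical entropy has no kink at $p_d$. We expect it to be much flatter still, by analogy with the infinite-order transition of planted matchings \cite{DWXY}.

\begin{conj}
For every family of quotients, as $p\downarrow p_d$,
$$\limsup_t\frac{L_t(p)}{|E_t|}=\exp\big(-(p-p_d)^{-1/2+o(1)}\big).$$
\end{conj}

\end{document}
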